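\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\em Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}\newcommand{\ep}{\epsilon}
\newcommand{\bt}{\beta}\newcommand{\iv}{^{-1}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

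\begin{document}
\title{Asymptotic expansions for Toeplitz + Hankel determinants
with arbitrary Fisher--Hartwig singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the complete asymptotic expansion of $\det(T_n(\phi)+H_n(\phi))$
for Fisher--Hartwig generating functions $\phi$ that need not be even.
The singularities may lie anywhere on the unit circle, in particular at
complex conjugate points, and their parameters may be arbitrarily large.
The leading constants are expressed by Barnes $G$-functions and one explicit
Fredholm determinant for each conjugate pair. For piecewise continuous
functions this determinant is a power of $2$. Some examples are worked out.
\end{abstract}

\section{Introduction}

Expectations of multiplicative eigenvalue statistics of random orthogonal
or symplectic matrices are Toeplitz + Hankel determinants. Counting
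eigenvalues in an arc produces jumps in the generating function, and taking
moments of the characteristic polynomial produces zeros or poles. In these
examples the function is even. Functions without this symmetry also occur,
for instance in connection with orthogonal and symplectic Schur measures
\cite{Bet}, and much less is known about them.

We study the determinants of the matrices
\[
M_n(\phi)=T_n(\phi)+H_n(\phi)=\big(\phi_{j-k}+\phi_{j+k+1}\big)_{j,k=0}^{n-1},
\]
where $\phi_k$ are the Fourier coefficients of
\begin{equation}\label{phi}
\phi(z)=b(z)\prod_{\tau\in S}(1-z/\tau)^{\ga_\tau}(1-\tau/z)^{\de_\tau},
\qquad z\in\T.
\end{equation}
Here $b\in C^\infty(\T)$ has no zeros and has winding number zero, and
$S\subset\T$ is finite. Adding points with zero parameters if necessary, we
assume $\bar S=S$. With $\ga=\alpha+\bt$ and $\de=\alpha-\bt$, the factor at
$\tau$ is $|z-\tau|^{2\alpha}t_\bt(z/\tau)$, where
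$t_\bt(e^{i\theta})=e^{i\bt(\theta-\pi)}$, $0<\theta<2\pi$. We write
$\ga_\pm,\de_\pm$ for the parameters at $\pm1$ and set them equal to zero if
the point is not in $S$. The vector $p=(\ga_\tau,\de_\tau)_{\tau\in S}$
ranges over
\[
\cD=\{p:\ \ga_\tau+\de_\tau\notin\{-1,-2,\dots\}\mbox{ for all }\tau\in S\}.
\]
If all $\Re(\ga_\tau+\de_\tau)>-1$, then $\phi$ is integrable. Otherwise it
is the distribution defined by analytic continuation, as in \cite{Eh}.

The representation (\ref{phi}) is not unique. For $m$ in the lattice
$\cM=\{m\in\Z^S:\sum m_\tau=0\}$ put
\[
p+m=(\ga_\tau+m_\tau,\ \de_\tau-m_\tau)_{\tau\in S},\qquad
\omega_m=\prod_{\tau\in S}\tau^{m_\tau}.
\]
Replacing $p$ by $p+m$ divides $\phi$ by the constant $\omega_m$. Our result
says that every representation contributes a series of its own. For all
$p\in\cD$, as $n\to\infty$,
\begin{equation}\label{main}
\det M_n(\phi)\sim G[b]^n\sum_{m\in\cM}\omega_m^n\,n^{\Omega(p+m)}
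\sum_{k=0}^\infty\frac{E_k(p+m)}{n^k},
\end{equation}
where the functions $E_k$ are holomorphic on $\cD$ and
\begin{align}
\Omega(p)&=\sum_{\tau\in S}\Big(\ga_\tau\de_\tau-\frac{\ga_\tau\ga_{\bar\tau}}2\Big)
-\frac{\ga_+}2+\frac{\ga_-}2,\label{Om}\\
E_0(p)&=\wh E(p)\,C_+(\ga_+,\de_+)\,C_-(\ga_-,\de_-)
\prod_{\tau\in S,\ \Im\tau>0}C(\ga_\tau,\de_\tau;\ga_{\bar\tau},\de_{\bar\tau}).
\label{E0}
\end{align}
To describe the constants, let $\log b=\sum v_kz^k$,
$b_\pm=\exp\sum_{k\ge1}v_{\pm k}z^{\pm k}$, and
\[
G[b]=e^{v_0},\quad E[b]=\exp\sum_{k\ge1}kv_kv_{-k},\quad
F[b]=\exp\sum_{k\ge1}\Big(v_{2k-1}-\frac k2v_k^2\Big).
\]
The first factor in (\ref{E0}) collects the interactions:
\begin{align}
\wh E={}&E[b]F[b]\prod_{\tau}b_+(\tau)^{-\de_\tau}b_-(\tau)^{-\ga_\tau}
b_+(\bar\tau)^{\ga_\tau}
\prod_{\tau\ne\pm1}\Big(\frac{1-\bar\tau}{1+\bar\tau}\Big)^{\ga_\tau/2}\notag\\
&\times\prod_{\si\ne\tau}(1-\si\bar\tau)^{-\ga_\tau\de_\si}
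\prod_{\si\ne\bar\tau}(1-\bar\si\bar\tau)^{\ga_\si\ga_\tau/2}.\label{Ehat}
\end{align}
The last two products run over ordered pairs of points of $S$, with
principal values. The other factors in (\ref{E0}) are local. With the Barnes
function $G$, put
\[
\wh G(x)=G\Big(\frac x2\Big)G\Big(\frac{x+1}2\Big),\qquad
\Phi(\ga,\de)=\frac{G(1+\ga)G(1+\de)}{G(1+\ga+\de)}.
\]
Then
\begin{align}
C_\pm(\ga,\de)&=(2\pi)^{\ga/2}\,2^{\ga^2/2-\ga\de}\,G(1+\ga)\,
\frac{\wh G(\frac{3\mp1}2+\de-\ga)}{\wh G(\frac{3\mp1}2+\de+\ga)},\label{Cpm}\\
C(\ga_1,\de_1;\ga_2,\de_2)&=\Phi(\ga_1,\de_1)\,\Phi(\ga_2,\de_2-\ga_1)\,\Theta,
\label{Cpair}
\end{align}
where $\Theta$ is the Fredholm series
\begin{equation}\label{Theta}
\Theta=\sum_{k=0}^\infty\frac1{k!^2}\int_{\Re\la_i=\frac23}\int_{\Re\mu_i=\frac13}
\bigg[\det\Big(\frac1{\la_i-\mu_j}\Big)_{i,j=1}^k\bigg]^2
\prod_{i=1}^kU(\la_i)V(\mu_i)\frac{d\la_i\,d\mu_i}{(2\pi\mathrm i)^2}.
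\end{equation}
The lines are oriented upwards and, with $\de_*=\ga_2+\de_2-\ga_1$,
\begin{align*}
U(\la)&=\frac{\sin\pi\ga_1}{\sin\pi\la}\,
\frac{\Ga(\la-\ga_1)\Ga(\la+\ga_2)}{\Ga(\la)^2}\,
\frac{\Ga(\la+\de_1)}{\Ga(\la+\de_*)},\\
V(\la)&=\frac{\sin\pi\ga_2}{\sin\pi\la}\,
\frac{\Ga(1-\la+\ga_1)\Ga(1-\la-\ga_2)}{\Ga(1-\la)^2}\,
\frac{\Ga(\la+\de_*)}{\Ga(\la+\de_1)}.
\end{align*}
By Hadamard's inequality, (\ref{Theta}) converges and is holomorphic when the
real parts of the four parameters are less than $1/10$ in modulus. Elsewhere
$C$ means the analytic continuation of (\ref{Cpair}), whose existence is part
of the result. If $\ga_2=0$, then $C=\Phi(\ga_1,\de_1)$. If
$\ga_1+\de_1=\ga_2+\de_2=2\alpha$, which covers both piecewise continuous
functions and even functions, then
\begin{equation}\label{Ceq}
C=2^{\ga_1\ga_2}\,\frac{G(1+\ga_1)G(1+\ga_2)G(1+2\alpha-\ga_1-\ga_2)}{G(1+2\alpha)}.
\end{equation}

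For Toeplitz determinants the exponent is $\sum\ga_\tau\de_\tau$ and the local
constant is $\Phi$; see \cite{BS,Eh}. The sum over the dominant
representations was conjectured in that case by Basor and Tracy \cite{BT} and
proved by Deift, Its and Krasovsky \cite{DIK}. A sum over all representations
is used in the physics literature \cite{GGM}.

For $M_n(\phi)$, Basor and Ehrhardt \cite{BE1} found the leading term when
$\phi$ is piecewise continuous, the jumps are small, and no two jumps are at
conjugate points. In \cite{BE2} they treated even functions and made a
conjecture for general piecewise continuous ones. Even functions with both
jumps and zeros or poles are treated in \cite{DIK}. In \cite{BE4} the smooth
factor may be non-even, but the asymptotics are determined only when the
singular factor is even. The general non-even case is named there as the goal
of the subject, and the removal of evenness is also raised in
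\cite[Sect.~5.4]{GI}. Formula (\ref{main}) settles this case. Two things are
left open: we do not look for the least smoothness of $b$, and we do not give
closed formulas for $E_k$ with $k\ge1$.

Section \ref{s2} contains an exact identity for smooth functions. In Section
\ref{s3} we show that the determinants grow at most like a power of $n$,
whatever the parameters are. In Section \ref{s4} we derive a complete
expansion for small imaginary parameters, and in Section \ref{s5} we compute
its local constants. In Section \ref{s6} the two-constants theorem combines
these facts into (\ref{main}). Analyticity in the parameters has been used in
this subject since \cite{Wi}; here an expansion to all orders makes up for a
very rough a priori bound. Section \ref{s7} gives examples.

\section{Operator theoretic results and an identity for smooth functions}
\label{s2}

Let $T(f)=(f_{j-k})$, $H(f)=(f_{j+k+1})$ and $M(f)=T(f)+H(f)$ act on
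$\ell^2(\Z_+)$, and let $\wt f(z)=f(1/z)$. The projection onto the first $n$
coordinates is $P_n$, and $Q_n=I-P_n$. The trace norm is $\|\cdot\|_1$.
Dividing $\phi$ by a constant, we assume $G[b]=1$ in all proofs. The standard
identities
\begin{equation}\label{TH}
T(fg)=T(f)T(g)+H(f)H(\wt g),\qquad H(fg)=T(f)H(g)+H(f)T(\wt g)
\end{equation}
give $M(fg)=M(f)M(g)$ if $g$ is even, and $M(fg)=T(f)M(g)$ if
$f\in\overline{H^\infty}$. We also use the limit theorem
\cite[Corollary 2.6]{BE1}: $\det M_n(b)\sim G[b]^nE[b]F[b]$ for every $b$ in
the Besov class $B^1_1\supset C^\infty$ without zeros and with winding number
zero.

The next identity is an analogue of the Borodin--Okounkov formula
\cite{BO,BW}. Versions for Toeplitz + Hankel determinants appear in
\cite{BE3,Bet}; the proof follows \cite{Bo}.

\begin{proposition}\label{pBO}
Let $f=f_-f_+$ be smooth, without zeros, with winding number zero and
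$G[f]=1$. Put $\psi=f_-/(f_+\wt f_+)$ and
$K=H(\psi)\big(H(\wt\psi\iv)-T(\psi\iv)\big)$. Then
\[
\det M_n(f)=E[f]F[f]\det(I-Q_nKQ_n).
\]
\end{proposition}
\begin{proof}
Let $X=T(f_+\iv)M(f)T(f_-\iv)$. The outer factors are triangular with unit
diagonal, so $\det P_nXP_n=\det M_n(f)$. The function $c=f_+\wt f_+$ is even,
and $M(f)=T(f_-/\wt f_+)M(c)$. Hence
\[
X\iv=T(f_-)M(c\iv)T(\wt f_+/f_-)T(f_+)=M(\psi)T(\psi\iv)=I-K,
\]
and $K$ is trace class. Jacobi's identity gives
$\det P_nXP_n=\det X\cdot\det(I-Q_nKQ_n)$. Letting $n\to\infty$ shows that
$\det X=E[f]F[f]$.
\end{proof}

We apply this to the smooth functions
\[
\phi_\ep(z)=b(z)\prod_\tau(1-e^{-\ep}z/\tau)^{\ga_\tau}(1-e^{-\ep}\tau/z)^{\de_\tau},
\qquad \ep>0.
\]
For $k\ge1$ the Fourier coefficients of $\log\phi_\ep$ with indices $k$ and
$-k$ are $v_k-\sum\ga_\tau e^{-k\ep}\bar\tau^k/k$ and
$v_{-k}-\sum\de_\tau e^{-k\ep}\tau^k/k$. Inserting them in $E$ and $F$ and
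summing the logarithmic series, we obtain the products (\ref{Ehat}) in the
limit $\ep\to0$. The pairs and points omitted in (\ref{Ehat}) give powers of
$1-e^{-2\ep}$ and of $(1-e^{-\ep})/(1+e^{-\ep})$. Thus
\begin{equation}\label{EFeps}
E[\phi_\ep]F[\phi_\ep]\sim\wh E\;2^{\ga_--\ga_+}(2\ep)^{-\Omega},\qquad\ep\to0.
\end{equation}

All trace norms of integral operators will be estimated as follows.

\begin{lemma}\label{ltr}
(a) Let $I,I'$ be intervals. A kernel $N(s,u)$ on $I\times I'$ with
$|N|+|I|\,|\partial_sN|\le R$ has trace norm at most $cR\sqrt{|I||I'|}$.

(b) A kernel on $\R_+\times\R_+$ with
$|N|+s|\partial_sN|\le Re^{-(s+u)/4}$ has trace norm at most $cR$.
\end{lemma}
\begin{proof}
In (a), rescale to $I=I'=[0,1]$. Then
$N(s,u)=N(0,u)+\int_0^s\partial_1N(r,u)\,dr$ is a rank one operator plus a
product of two Hilbert--Schmidt operators. For (b), sum (a) over products of
dyadic intervals.
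\end{proof}

\section{A polynomial bound for general parameters}\label{s3}

In this section we work on $L^2(\T)$. Let $P$ be the Riesz projection,
$P_n=P-z^nPz^{-n}$, and $(Jf)(z)=z\iv f(1/z)$. Then $M_n(f)=P_nf(I+J)P_n$ and
$P_nJP_n=0$. Put $\rho_\tau(z)=|z-\tau|+1/n$ and $\rho=\min_\tau\rho_\tau$.

Let $\cN$ be the set of operator sequences $X_n=X_n'+X_n''$, $n\ge2$, such
that for some $c$
\[
\|X_n'\|\le c,\qquad\|X_n'\|_1\le c\log n,\qquad
\operatorname{rank}X_n''\le c,\qquad\|X_n''\|\le n^c.
\]
This set is closed under sums, products, and multiplication by bounded
sequences. The singular values satisfy $s_{j+r}(X_n)\le s_j(X_n')$ with
$r=\operatorname{rank}X_n''$. Hence
\begin{equation}\label{detN}
|\det(I+X_n)|\le(1+\|X_n\|)^r\,e^{\|X_n'\|_1}=O(n^N)
\end{equation}
with $N$ depending only on $c$.

\begin{lemma}\label{lcomm}
Let $g=e^{v}\prod_\tau(1-e^{-1/n}z/\tau)^{a_\tau}(1-e^{-1/n}\tau/z)^{a'_\tau}$,
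where $v\in C^\infty$ and $\Re(a_\tau+a'_\tau)\notin\frac12+\Z$. Then
$gP_ng\iv-P_n\in\cN$, locally uniformly in the exponents and uniformly for
$v$ in a bounded subset of $C^\infty$.
\end{lemma}
\begin{proof}
It is enough to treat $P$ in place of $P_n$. The commutator of $P$ with an
integer power of $1-e^{-1/n}z/\tau$ has bounded rank, and all the functions
involved are bounded above and below by powers of $n$. We may therefore
assume $|\Re(a_\tau+a_\tau')|\le\kappa<1/2$. The kernel of $gPg\iv-P$ is
\[
N(z,y)=\frac{g(z)/g(y)-1}{1-z/y}.
\]
We have $|g|\asymp\prod\rho_\tau^{\Re(a_\tau+a'_\tau)}$ and
$|g^{(j)}|\le c|g|\rho^{-j}$ for $j\le2$.

Divide $\T$ into $O(\log n)$ arcs $I$ with $\rho\asymp|I|$ on $I$, there being
boundedly many arcs of each dyadic length. For two arcs of lengths $l,l'$ put
$d=l+l'+\operatorname{dist}(I,I')$. On $I\times I'$,
\[
|N|+l\,|\partial_zN|\le c\,d\iv\big(d^2/(ll')\big)^\kappa .
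\]
For equal or adjacent arcs this follows from Taylor's formula. For the others
it follows from $|z-y|\asymp d$ and $|g(z)/g(y)|\le c(d^2/(ll'))^\kappa$. By
Lemma \ref{ltr}(a), the block $I\times I'$ has trace norm at most
$c\min(l/l',l'/l)^{1/2-\kappa}$. The sum of these numbers is $O(\log n)$, and
their row and column sums are bounded. This bounds the trace norm and, by
Schur's test, the operator norm.
\end{proof}

\begin{lemma}\label{lsm}
For $p\in\cD$ there are functions $u_n$ with $|u_n|\le c/(n\rho)$ such that
$M_n(\phi)=M_n(\phi_{1/n}(1+u_n))$. The constant is locally uniform in $p$ and
uniform for $\log b$ in a bounded subset of $C^\infty$.
\end{lemma}
\begin{proof}
Let $\chi_n$ be a rescaled smooth cutoff that equals $1$ within distance $1/n$
of $S$ and vanishes beyond distance $2/n$. Let $k_n=\sum_j\hat k(j/n)z^j$,
where $\hat k\in C_c^\infty(\R)$ equals $1$ on $[-2,2]$. Define $u_n$ by
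\[
\phi_{1/n}(1+u_n)=(1-\chi_n)\phi+k_n*(\chi_n\phi).
\]
The right side has the same Fourier coefficients as $\phi$ for $|j|\le2n$.
Clearly $(1-\chi_n)\phi/\phi_{1/n}=1+O(1/(n\rho))$.

After the angle is rescaled by $n$, the part of $\chi_n\phi$ near $\tau$ is
$n^{-\ga_\tau-\de_\tau}$ times a member of a bounded family of distributions
with fixed compact support. Also
$|k_n^{(j)}(e^{i\theta})|\le c\,n^{1+j}(1+n|\theta|)^{-L}$ for $|\theta|\le\pi$
and every $L$. So this part contributes
$O(n^{-\Re(\ga_\tau+\de_\tau)}(n\rho_\tau)^{-L})$ to the convolution. Since
$|\phi_{1/n}|\asymp\prod\rho_\tau^{\Re(\ga_\tau+\de_\tau)}$, a large $L$ gives
the assertion.
\end{proof}

\begin{theorem}\label{tbound}
For every compact subset of $\cD$ and every bounded set of functions
$\log b\in C^\infty$ with $G[b]=1$, there is an $N$ such that
$\det M_n(\phi)=O(n^N)$ uniformly.
\end{theorem}
\begin{proof}
It suffices to work near one point $p$. Write $f=\phi_{1/n}=f_-f_+$. By Lemma
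\ref{lsm}, $\det M_n(\phi)$ is the determinant of the following operator on
the range of $P_n$:
\[
Y=T_n(f_-\iv)T_n(f_+\iv)M_n(\phi)
=P_n\,(f_-\iv P_nf_-)\,(f\iv P_nf)\,(1+u_n)(I+J)P_n.
\]
Let $g=\prod_\tau|1-e^{-1/n}z/\tau|^{a}$, with $a\in\R$ chosen so that Lemma
\ref{lcomm} applies to $g$, $g/f_-$ and $g/f$. As $S=\bar S$, the function
$g$ is even and commutes with $J$. Modulo $\cN$ we therefore have
\[
gYg\iv\equiv P_n(1+u_n)(I+J)P_n=P_n+P_nu_n(I+J)P_n.
\]
The last term is bounded. Splitting $u_n$ into two square roots shows that its
trace norm is at most $2n\|u_n\|_{L^1}=O(\log n)$. Hence
$g(Y-P_n)g\iv\in\cN$. Since $\det M_n(\phi)=\det(I+g(Y-P_n)g\iv)$, the
assertion follows from (\ref{detN}).
\end{proof}

\section{The localization theorem for small parameters}\label{s4}

Let $\cE$ be the set of all $p$ with coordinates in
$i[-\varepsilon_0,\varepsilon_0]$, where $\varepsilon_0>0$ is a small absolute
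constant. In this section and the next, $p\in\cE$. Put
\[
w=\log b_--\log b_+-\log\wt b_+,\qquad
d_\tau=\de_\tau-\ga_{\bar\tau},\qquad\nu_\tau=d_\tau-\ga_\tau.
\]
For $f=\phi_\ep$ the function in Proposition \ref{pBO} is
\[
\psi=e^w\prod_\tau(1-e^{-\ep}z/\tau)^{-\ga_\tau}(1-e^{-\ep}\tau/z)^{d_\tau}.
\]
The exponents are imaginary, so $\psi^{\pm1}$ are bounded uniformly in $\ep$.

We take $\ep=t/n$ with $0<t\le1$. This is the scaling studied for Toeplitz
determinants in \cite{CIK}. It leads to the following model operators. Let
$\Lambda=e^{-i\pi/4}\R_+\cup e^{i\pi/4}\R_+$, oriented upwards. Kernels are
integrated against $ds$ on $\R_+$ and against $du/(2\pi i)$ on $\Lambda$. For
$0\le t\le1$ put
\[
a_\tau(s)=\frac{\sin\pi\ga_\tau}{\pi}s^{-\ga_\tau}(2t+s)^{d_\tau},\qquad
a'_\tau(u)=(2t+u)^{\ga_\tau}(-u)^{-d_\tau}.
\]
Define $A_t:L^2(\Lambda)^S\to L^2(\R_+)^S$ and $B_t$, acting in the opposite
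direction, by
\begin{align*}
A_t(s,u)_{\si\tau}&=e^{-t-(s+u)/2}\,a_\si(s)
\Big(\frac{1_{\si=\tau}}{2t+s+u}-\frac{\tau\,1_{\si=\bar\tau}}{s-u}\Big)a'_\tau(u),\\
B_t(u,s)_{\tau\si}&=e^{-t-(s+u)/2}\,\frac{1_{\si=\tau}}{2t+s+u}.
\end{align*}
Both kernels are $O(1/(s+|u|))$, and the first contains the factor
$\sin\pi\ga_\si$. By Hilbert's inequality, $\|B_t\|\le c$ and
$\|A_t\|\le c\varepsilon_0$, so we may assume $\|A_tB_t\|\le1/4$. As $t\to0$,
the operators and their adjoints converge strongly to those with $t=0$. Lemma
\ref{ltr}(a) on dyadic blocks gives $\|B_t\|_1=O(1+|\log t|)$.

The operators are direct sums over the orbits $o=\{1\}$, $\{-1\}$,
$\{\tau,\bar\tau\}$ contained in $S$. Thus
$\det(I-A_tB_t)=\prod_o\Delta_o(t)$, where $\Delta_o$ involves only the
parameters of $o$. Likewise $\Omega=\sum_o\Omega_o$. Put
$\kappa_o=2^{\mp\ga_\pm}$ for $o=\{\pm1\}$ and $\kappa_o=1$ otherwise.

\begin{theorem}\label{tloc}
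The limits $C_o=\lim_{t\to0}\kappa_o(2t)^{-\Omega_o}\Delta_o(t)$ exist. Put
$z_\tau=\tau^nn^{\nu_\tau}e^{-w(\tau)}$ and $z^m=\prod z_\tau^{m_\tau}$. For
every $L$,
\begin{equation}\label{loc}
\det M_n(\phi)=\wh E\,n^\Omega\bigg(\sum_{k=0}^L\
\sum_{m\in\cM,\ \sum|m_\tau|\le2k}c_{m,k}\,z^mn^{-k}+O(n^{-L-1})\bigg),
\end{equation}
uniformly for $p\in\cE$ and for $\log b$ in a bounded subset of $C^\infty$.
The coefficients $c_{m,k}$ are bounded on $\cE$ and have these properties:
\begin{itemize}
\item[(a)] $c_{0,0}=\prod_oC_o$;
\item[(b)] they depend on $b$ only through derivatives of $w$ of positive
order at the points of $S$;
\item[(c)] $c_{m,k}=0$ if $\ga_\tau=0$ and $m_\tau<0$ for some $\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
{\em Step 1: replacing $w$ by a polynomial.}
Choose a trigonometric polynomial $w^\circ$, depending linearly on the jets of
$w$, such that $w-w^\circ$ vanishes to order $L+3$ on $S$. Let $\psi^\circ$
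and $K^\circ$ be the corresponding function and operator, and let
$g=1/\psi-1/\psi^\circ$. The $j$-th derivatives of $\psi^{\pm1}$ and
$(\psi^\circ)^{\pm1}$ are $O(\operatorname{dist}(z,S)^{-j})$. Hence
$\psi-\psi^\circ$, $g$ and $\psi^\circ\wt g$ are bounded in $C^{L+3}$,
uniformly in $\ep$. By (\ref{TH}),
\[
K-K^\circ=H(\psi-\psi^\circ)\big(H(\wt\psi\iv)-T(\psi\iv)\big)
-H(\psi^\circ\wt g)+M(\psi^\circ)H(\wt g).
\]
For $h\in C^{L+3}$ the trace norms of $Q_nH(h)$ and $H(h)Q_n$ are at most
$\sum_{j>n}j|h_j|=O(n^{-L-1})$. Therefore
$\|Q_n(K-K^\circ)Q_n\|_1=O(n^{-L-1})$.

{\em Step 2: contours.}
Writing the Fourier coefficients as integrals and summing two geometric
series, we get
\[
K^\circ_{jk}=\oint\!\!\oint\frac{\psi^\circ(1/x)}{\psi^\circ(y)}\,x^jy^k
\Big(\frac1{1-xy}-\frac1{y-x}\Big)\frac{dx\,dy}{(2\pi i)^2},\qquad
e^{-\ep}<|x|<|y|<1.
\]
Inside the unit disk, $\psi^\circ(1/x)$ and $\psi^\circ(y)$ are analytic off
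the segments $[0,e^{-\ep}\tau]$, $\tau\in S$. Fix a small $l>0$. Contract the
$x$-contour to the circle $|x|=e^{-\ep-l}$ and the two sides of the segments
\[
x=\bar\si e^{-(t+s)/n},\qquad0\le s\le nl,\quad\si\in S.
\]
Then contract the $y$-contour to the wedges
\[
y=\tau e^{-(t+u)/n},\qquad u\in\Lambda,\quad|u|\le nl,\quad\tau\in S,
\]
joined by arcs of the circle $|y|=e^{-\ep-l/\sqrt2}$.

The new integral factors $Q_nK^\circ Q_n$ into three operators, with kernels
$x^j$, the rest of the integrand, and $y^k$. All three are uniformly bounded
by Hilbert's inequality. On the circular pieces the outer ones have
exponentially small trace norm, because $j,k\ge n$. Let $K'$ be the
contribution of the segments and wedges. Then, uniformly in $t$,
\begin{equation}\label{KK}
\|Q_nKQ_n-K'\|_1=O(n^{-L-1}).
\end{equation}

{\em Step 3: comparison with the model.}
Near $\tau$ we have
\[
\psi^\circ(\tau e^{-\zeta})=f_\tau(\zeta,\ep)\,(\ep+\zeta)^{-\ga_\tau}(\ep-\zeta)^{d_\tau},
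\]
where $f_\tau$ is holomorphic and nonzero near $(0,0)$. It equals
$e^{w^\circ(\tau e^{-\zeta})}$ times a function independent of $b$. The two
sides of a segment replace $(-s)^{-\ga_\si}/(2\pi i)$ by
$\pi\iv\sin(\pi\ga_\si)s^{-\ga_\si}$. It follows that
$K'=XZ\iv\wh AZY^T$, where
\[
Z=\operatorname{diag}\big(\tau^nn^{\nu_\tau}/f_\tau(0,0)\big),
\]
the uniformly bounded operators $X$, $Y$ have the kernels
$n^{-1/2}x^{j-n}e^{-(t+s)/2}$ and $n^{-1/2}y^{k-n}e^{-(t+u)/2}$, and
\[
\wh A(s,u)_{\si\tau}=e^{-t-(s+u)/2}a_\si(s)a'_\tau(u)\,
\frac{f_\si(-\ep-s/n,\ep)\,f_\tau(0,0)}{f_\si(0,0)\,f_\tau(\ep+u/n,\ep)}\cdot
\frac1n\Big(\frac{xy}{1-xy}-\frac{xy}{y-x}\Big).
\]
So $\det(I-K')=\det(I-\wh A\wh B)$ with $\wh B=ZY^TXZ\iv$. The kernel of
$Y^TX$ is $e^{-t-(s+u)/2}/(n(1-xy))$. Isolating the poles, we find
$\wh A=A_t+A'$ and $\wh B=B_t+B'$, where for $s,|u|\le nl$
\begin{align}
A'_{\si\tau}&=e^{-t-(s+u)/2}a_\si(s)a'_\tau(u)
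\Big(\frac{1_{\si=\tau}\,h_1}{2t+s+u}-\frac{\tau1_{\si=\bar\tau}\,h_2}{s-u}
+\frac{h_3}n\Big),\label{Ap}\\
B'_{\tau\si}&=e^{-t-(s+u)/2}\,\frac{z_\tau}{z_\si}\,\frac{h_4}n.\label{Bp}
\end{align}
The functions $h_i$ depend on $\si,\tau$, are holomorphic near the origin of
$\C^3$, and are evaluated at $(s/n,u/n,t/n)$. Moreover $h_1(0)=h_2(0)=0$. We
extend $\wh A$ and $\wh B$ by zero beyond $nl$. There $A'=-A_t$ and $B'=-B_t$,
and these parts have exponentially small trace norm by Lemma \ref{ltr}(b).

In particular $\|A'\|+\|B'\|=O(1/n)$, so $\|\wh A\wh B\|\le1/2$ for large $n$.
Hence $(I-K')\iv=I+XZ\iv(I-\wh A\wh B)\iv\wh AZY^T$ is uniformly bounded. By
Proposition \ref{pBO} and (\ref{KK}), uniformly in $t$,
\begin{equation}\label{fac}
\det M_n(\phi_\ep)=E[\phi_\ep]F[\phi_\ep]\,\prod_o\Delta_o(t)\cdot
r_n(t)\,\big(1+O(n^{-L-1})\big),
\end{equation}
where $r_n(t)=\det\big(I-(I-A_tB_t)\iv(A_tB'+A'\wh B)\big)$.

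{\em Step 4: the limit $t\to0$ for fixed $n$.}
Setting the third argument of $h_1,h_2,h_3$ equal to zero changes $A'$ by an
operator of norm $O(t)$. This changes $A'\wh B$ by $O(t(1+|\log t|))$ in trace
norm. After the change, the bracket in (\ref{Ap}) and its derivative
$s\partial_s$ are bounded uniformly in $t$, and they converge as $t\to0$.
Lemma \ref{ltr}, with dominated convergence over the dyadic blocks, shows that
the modified $A'$ converges in trace norm. Here we use that the
multiplications by $a_\si$, $a'_\tau$ and their adjoints converge strongly.
In the same way $B'$ converges in trace norm. Consequently
$r_n(t)\to r_n(0)$.

{\em Step 5: the expansion.}
At $t=0$, expand the $h_i$ in (\ref{Ap}) and (\ref{Bp}) by Taylor's formula.
Lemma \ref{ltr}(b) applies to each term and to the remainder. We obtain, in
trace norm,
\[
A_0B'+A'\wh B=\sum_{k=1}^Ln^{-k}R_k+O(n^{-L-1}),
\]
where $R_k$ is a linear combination of $1$ and the bounded quotients
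$z_\tau/z_\si$, with trace class coefficients independent of $n$. Therefore
$r_n(0)$ has an expansion of the form appearing in (\ref{loc}), with constant
term $1$ and with property (b). If $\ga_\si=0$, then row $\si$ of the operator
$(I-A_0B_0)\iv(A_0B'+A'\wh B)$ vanishes, so column $\si$ may be deleted too.
As $z_\si\iv$ occurs only in that column, we get (c).

Finally put $\Psi(t)=\prod_o\kappa_o(2t)^{-\Omega_o}\Delta_o(t)$ and let
$t\to0$ in (\ref{fac}). The left side tends to $\det M_n(\phi)$. By
(\ref{EFeps}) and Step 4, $\Psi$ stays bounded, and each of its limit points
$\Psi_0$ satisfies
\[
\det M_n(\phi)=\wh E\,n^\Omega\,\Psi_0\,r_n(0)\big(1+O(n^{-L-1})\big)
\]
for all large $n$. Letting $n\to\infty$ shows that $\Psi_0$ is unique, and
taking one fixed $n$ shows that it is bounded on $\cE$. This proves
(\ref{loc}). The case $S=o$ gives the existence of each $C_o$, and (a)
follows.
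\end{proof}

\section{Functions with one singularity or one conjugate pair}\label{s5}

We now identify the numbers $C_o$. For the points $\pm1$ the determinant can
be computed exactly.

\begin{proposition}\label{ppm}
Let $f=(1-z)^\ga(1-1/z)^\de$. Then $\det(T_n(f)\pm H_n(f))$ equals
\begin{equation}\label{prod}
\prod_{k=0}^{n-1}\frac{k!\,\Ga(1+\de+k)}{\Ga(1+\ga+k)\Ga(1+\de-\ga+k)}\cdot
\frac{\Ga(\frac{3\mp1}2+\de+\ga+2k)\,\Ga(\frac{3\pm1}2+\de-\ga+2k)}
{\Ga(1+\de+2k)\,\Ga(2+\de+2k)}.
\end{equation}
Moreover, $C_{\{\pm1\}}$ is the constant $C_\pm$ given by (\ref{Cpm}).
\end{proposition}
\begin{proof}
Column $k$ consists of Fourier coefficients of $f\cdot(z^k\pm z^{-k-1})$. The
second factor is $1\pm z\iv$ times a monic polynomial of degree $k$ in
$z+z\iv$. By column operations we replace this polynomial by $(z+z\iv-2)^k$.
Since $f_j=(-1)^j\Ga(1+\ga+\de)/(\Ga(1+\ga-j)\Ga(1+\de+j))$, the entries become
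\[
(-1)^{j+k}\frac{\Ga(1+\ga+\de+2k)}{\Ga(1+\ga+k-j)\,\Ga(2+\de+k+j)}\times
\begin{cases}1+\de-\ga+2j&\mbox{for the sign }+,\\
1+\de+\ga+2k&\mbox{for the sign }-.\end{cases}
\]
Remove the factors depending only on $j$ or only on $k$, and multiply column
$k$ by $\Ga(1+\ga+k)\Ga(1+\de+k+n)$. What remains is $\det(q_j(k))$ with
\[
q_j(x)=\prod_{i=0}^{j-1}(x+\ga-i)\prod_{i=j}^{n-2}(x+2+\de+i).
\]
These polynomials have degree $n-1$, so $\det(q_j(x_k))$ is a constant times
the Vandermonde determinant (compare \cite[Lemma 3]{Kr}). For $x_k=k-\ga$ the
matrix is triangular, which shows that the constant is
\[
\prod_{0\le j\le i\le n-2}(2+\de-\ga+i+j)
=\prod_{k=0}^{n-1}\frac{\Ga(1+\de-\ga+2k)}{\Ga(1+\de-\ga+k)}.
\]
Now (\ref{prod}) follows from
$\prod_k\Ga(1+\de+k+n)\Ga(1+\de+k)=\prod_k\Ga(1+\de+2k)\Ga(2+\de+2k)$.

If $\sum x_r=\sum y_r$, then by \cite[Lemma 6.1]{BE1}
\[
\prod_{k<n}\prod_r\frac{\Ga(x_r+k)}{\Ga(y_r+k)}\sim
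n^{\sum(x_r^2-y_r^2)/2}\prod_r\frac{G(y_r)}{G(x_r)}.
\]
Together with the duplication formula for $\Ga$, this shows that (\ref{prod})
is asymptotic to
\[
n^{\ga\de-\ga^2/2\mp\ga/2}\,\frac{G(1+\ga)G(1+\de-\ga)}{G(1+\de)}\cdot
\frac{\wh G(1+\de)\,\wh G(2+\de)}
{\wh G(\frac{3\mp1}2+\de+\ga)\,\wh G(\frac{3\pm1}2+\de-\ga)}.
\]
Barnes' duplication formula
$\wh G(x)\wh G(x+1)=G(\frac12)^2\pi^{x/2}2^{-x^2/2+3x/2-1}G(x)$, used at
$x=1+\de$ and $x=1+\de-\ga$, turns the constant into (\ref{Cpm}). Finally,
$\det M_n(f(-z))=\det(T_n(f)-H_n(f))$, and $\wh E=1$ for $S=\{1\}$ or
$\{-1\}$ and $b=1$. So Theorem \ref{tloc} identifies the constant with
$C_{\{\pm1\}}$.
\end{proof}

For a pair we compare the model with two Toeplitz models. On $L^2(\R_+)$ let
$W(f)$ and $H(f)$ have the kernels $\check f(x-y)$ and $\check f(x+y)$, where
$\check f(x)=(2\pi)\iv\int f(\xi)e^{-ix\xi}d\xi$. They satisfy (\ref{TH}) with
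$W$ in place of $T$ and $\wt f(\xi)=f(-\xi)$. Let $Q$ and $\Pi$ be the
projections onto $L^2(1,\infty)$ and $L^2(0,1)$. Determinants and inverses of
compressions are taken on the range of the projection.

\begin{theorem}\label{tpair}
Let $o=\{\tau,\bar\tau\}$, $\tau\ne\pm1$, with parameters $(\ga_1,\de_1)$ and
$(\ga_2,\de_2)$. Then $C_o$ is given by (\ref{Cpair}).
\end{theorem}
\begin{proof}
{\em Step 1: Wiener--Hopf form.}
A diagonal similarity removes the factors $\tau,\bar\tau$ from $A_t$. Writing
the kernel of $B_t$ as $\int_1^\infty e^{-(x-1/2)(2t+s+u)}dx$, we get
$\Delta_o(t)=\det Q(I-K)Q$, where now
\[
K_{ij}(x,y)=\int_0^\infty\!\!\int_\Lambda e^{-x(t+s)}a_i(s)
\Big(\frac{1_{i=j}}{2t+s+u}-\frac{1_{i\ne j}}{s-u}\Big)
a'_j(u)e^{-y(t+u)}\frac{du\,ds}{2\pi i}.
\]
This operator has norm $O(\varepsilon_0)$ on $L^2(\R_+)^2$. Put
$\psi_j(\xi)=(t-i\xi)^{-\ga_j}(t+i\xi)^{d_j}$, where $d_1=\de_1-\ga_2$ and
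$d_2=\de_2-\ga_1$. For $x>0$ we have
$\check\psi_i(x)=\int_0^\infty a_i(s)e^{-x(t+s)}ds$. Substituting $-i\xi=t+u$
in the Fourier integral of $\psi_j\iv$ and bending the contour to $\Lambda$,
we see that $K_{ii}=H(\psi_i)H(\wt\psi_i\iv)$ and
$K_{ij}=-H(\psi_i)W(\psi_j\iv)$ for $i\ne j$. Hence
\begin{equation}\label{block}
I-K=\begin{pmatrix}W(\psi_1)&H(\psi_1)\\H(\psi_2)&W(\psi_2)\end{pmatrix}
\begin{pmatrix}W(\psi_1\iv)&0\\0&W(\psi_2\iv)\end{pmatrix}.
\end{equation}

Let $D=I-K_{22}=W(\psi_2)W(\psi_2\iv)$ and
$\Sigma=I-K_{11}-K_{12}D\iv K_{21}$. Put $g=(t-i\xi)^{-\ga_2}$ and
$\psi_0=\psi_1/\wt g=(t-i\xi)^{-\ga_1}(t+i\xi)^{\de_1}$. By (\ref{TH}),
\[
H(\psi_1)W(\psi_2)\iv H(\psi_2)=H(\psi_1)W(g\iv)H(g)=H(\psi_0)H(g)
=W(\psi_1)-W(\psi_0)W(\wt g).
\]
Therefore $\Sigma=W(\psi_0)W(\wt g)W(\psi_1\iv)=W(\psi_0)W(\psi_0\iv)$. Taking
the Schur complement in $Q(I-K)Q$ and using
$D\iv-Q(QDQ)\iv Q=D\iv\Pi(\Pi D\iv\Pi)\iv\Pi D\iv$, we obtain
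\begin{align}
\Delta_o(t)&=\det(Q\Sigma Q)\,\det(QDQ)\,\Theta_t,\label{three}\\
\Theta_t&=\det\Big(I+(Q\Sigma Q)\iv\,QK_{12}D\iv\Pi\,(\Pi D\iv\Pi)\iv\,
\Pi D\iv K_{21}Q\Big).\notag
\end{align}

{\em Step 2: the limit $t\to0$.}
For $f=(1-z)^\ga(1-1/z)^\de$ the Borodin--Okounkov formula \cite{BO,BW} reads
\[
\det T_n(f_\ep)=(1-e^{-2\ep})^{-\ga\de}
\det\big(I-Q_nH(\psi)H(\wt\psi\iv)Q_n\big),\qquad\psi=(f_\ep)_-/(f_\ep)_+.
\]
The proof of Theorem \ref{tloc} applies to it with $S=\{1\}$, $d_1=\de$, and
the terms with $1/(y-x)$ and $1/(s-u)$ deleted. Its model determinant is
$\det QW(h)W(h\iv)Q$ with $h=(t-i\xi)^{-\ga}(t+i\xi)^\de$. Since
$\det T_n(f)\sim\Phi(\ga,\de)n^{\ga\de}$ by \cite{BS}, this model determinant
is asymptotic to $\Phi(\ga,\de)(2t)^{\ga\de}$. So the first two factors in
(\ref{three}) together behave like
$\Phi(\ga_1,\de_1)\Phi(\ga_2,d_2)(2t)^{\Omega_o}$.

The integral for $K_{ij}$ gives
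$|K_{ij}(x,y)|\le c\min(x^{-1/4}y^{-3/4},x^{-3/4}y^{-1/4})$ uniformly in $t$.
By dominated convergence, $QK_{ij}\Pi$ and $\Pi K_{ij}Q$ converge in
Hilbert--Schmidt norm as $t\to0$, while $K$ and $K^*$ converge strongly.
Expand $D\iv$ in its Neumann series and insert $I=Q+\Pi$ between the factors.
Each term of $QK_{12}D\iv\Pi$ then has a factor $QK_{ij}\Pi$, so this operator
converges in Hilbert--Schmidt norm. The same holds for $\Pi D\iv K_{21}Q$.
Hence $\Theta_t\to\Theta_0$.

{\em Step 3: evaluation of $\Theta_0$.}
Let $t=0$ and write $[x]=\sin\pi x$. The operators $W((-i\xi)^c)$ and
$W((i\xi)^c)$ are fractional derivatives. For $\Re\la=1/2$ they send
$x^{-\la}$ to $x^{-\la-c}$ times $\Ga(1-\la)/\Ga(1-\la-c)$ and
$\Ga(\la+c)/\Ga(\la)$, respectively. The operator $H(\psi_i)$ sends $x^{-\la}$
to $\pi\iv[\ga_i]\Ga(1-\la)\Ga(\la+\nu_i)x^{-\la-\nu_i}$. Conjugate the $j$-th
component with the unitary multiplication by $x^{\nu_j}$. Then (\ref{block})
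becomes a Mellin convolution, whose symbol has the entries
\[
\frac{\Ga(\la+\nu_i)\Ga(1-\la-\nu_j)[\la+d_j]}{\pi[\la]}\times
\begin{cases}[\la-\ga_i],&i=j,\\ {}[\ga_i],&i\ne j.\end{cases}
\]
Since $[\la-\ga_1][\la-\ga_2]-[\ga_1][\ga_2]=[\la][\la-\ga_1-\ga_2]$, the
symbols we need are
\begin{gather*}
D=\frac{[\la+d_2][\la-\ga_2]}{[\la][\la+\nu_2]},\qquad
\Sigma=\frac{[\la+d_1][\la-\ga_1-\ga_2]}{[\la-\ga_2][\la+\nu_1]},\\
K_{12}D\iv=-\frac{[\ga_1]\,\Ga(\la+\nu_1)}{[\la-\ga_2]\,\Ga(\la+\nu_2)},\qquad
D\iv K_{21}=-\frac{[\ga_2]\,[\la+d_1]\,\Ga(1-\la-\nu_1)}
{[\la-\ga_2]\,[\la+d_2]\,\Ga(1-\la-\nu_2)}.
\end{gather*}
We have $D=D_rD_l$ and $\Sigma=\Sigma_r\Sigma_l$, where
\[
D_r=\frac{\Ga(\la)\Ga(\la+\nu_2)}{\Ga(\la+d_2)\Ga(\la-\ga_2)},\qquad
\Sigma_r=\frac{\Ga(\la-\ga_2)\Ga(\la+\nu_1)}{\Ga(\la+d_1)\Ga(\la-\ga_1-\ga_2)},
\]
and $D_l,\Sigma_l$ arise by replacing every $\Ga(x)$ with $\Ga(1-x)$. The
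factors with index $r$ and their inverses are bounded and analytic for
$\Re\la\ge1/2$, so they leave the range of $\Pi$ invariant. Those with index
$l$ leave the range of $Q$ invariant. Consequently
$(Q\Sigma Q)\iv=\Sigma_l\iv Q\Sigma_r\iv$ and $(\Pi D\iv\Pi)\iv=D_r\Pi D_l$,
and
\[
\Theta_0=\det\Big(I+Q\big(\Sigma_r\iv K_{12}D\iv D_r\big)\Pi
\big(D_lD\iv K_{21}\Sigma_l\iv\big)Q\Big).
\]
The two brackets have the symbols $-U(\la-\ga_2)$ and $-V(\la-\ga_2)$. A
conjugation with $x^{\ga_2}$ removes the shift, so
$\Theta_0=\det(I+QU\Pi VQ)$. The kernels of $QU\Pi$ and $\Pi VQ$ are
\[
\int_{\Re\la=2/3}U(\la)x^{-\la}y^{\la-1}\frac{d\la}{2\pi i},\qquad
\int_{\Re\mu=1/3}V(\mu)y^{-\mu}x^{\mu-1}\frac{d\mu}{2\pi i}
\qquad(y<1<x).
\]
They are absolutely convergent integrals of rank one operators. Moreover
$\int_0^1y^{\la-\mu-1}dy=\int_1^\infty x^{\mu-\la-1}dx=1/(\la-\mu)$. The
Fredholm expansion and Andr\'eief's identity now give (\ref{Theta}).
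\end{proof}

\begin{proposition}\label{peq}
If $\ga_1+\de_1=\ga_2+\de_2$, then $\Theta=2^{\ga_1\ga_2}$, and (\ref{Ceq})
holds.
\end{proposition}
\begin{proof}
Here $\de_*=\de_1$, so the last fractions in $U$ and $V$ equal $1$. Insert the
factors $r^{\la_i-\mu_i}$, $0<r<1$, in (\ref{Theta}). The resulting sum tends
to $\Theta$ as $r\to1$. Move the $\la$-lines to the right and the $\mu$-lines
to the left. The poles $\la=a+1$ and $\mu=-a'$, with integers $a,a'\ge0$,
contribute the weight
\[
(-r)^{a+a'+1}(-\ga_1\ga_2)\,
\frac{(1-\ga_1)_a(1+\ga_2)_a(1+\ga_1)_{a'}(1-\ga_2)_{a'}}{a!^2\,a'!^2}.
\]
Only distinct $a_i$ and distinct $a_i'$ survive, and we read them as the
Frobenius coordinates of a partition $\eta$. Its hook product $h_\eta$
satisfies $1/h_\eta=\det(1/(a_i+a_j'+1))/\prod a_i!\,a_i'!$. With
$(x)_\eta=\prod_{(i,j)\in\eta}(x+j-i)$ the sum becomes
\[
\sum_\eta\frac{(-\ga_1)_\eta(\ga_2)_\eta}{h_\eta^2}(-r)^{|\eta|}=(1+r)^{\ga_1\ga_2}.
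\]
This is the Cauchy identity for Schur functions \cite[I.3, I.4]{Mac}, in the
form that normalizes the $z$-measures \cite{BOl}. Now let $r\to1$. Formula
(\ref{Ceq}) follows because $\ga_2+\de_2-\ga_1=\de_1$.
\end{proof}

\section{Analytic continuation and the main theorem}\label{s6}

The domain $\cD$ is connected and invariant under $p\mapsto p+m$. A
holomorphic function on it is determined by its values on $\cE$. We need a
quantitative form of this fact.

\begin{lemma}\label{l2c}
Let $\cC\subset\cD$ be compact, and let $\cD'$ be a connected open set that
contains $\cC\cup\cE$ and is relatively compact in $\cD$. There is a
$\theta\in(0,1)$ such that every bounded holomorphic function $h$ on $\cD'$
satisfies
\[
\sup_\cC|h|\le\big(\sup_\cE|h|\big)^\theta\big(\sup_{\cD'}|h|\big)^{1-\theta}.
\]
\end{lemma}
\begin{proof}
Apply the two-constants theorem for a disk slit along a segment, one variable
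at a time. This gives the inequality on a small polydisk about the origin.
Hadamard's three circles theorem carries it along finite chains of balls
covering $\cC$.
\end{proof}

\begin{lemma}\label{lcont}
Let $g_n$ be holomorphic on $\cD$ and uniformly $O(n^N)$ on each compact set,
with $N$ depending on the set. Suppose that $g_n\sim\sum_{k\ge0}c_kn^{-k}$
uniformly on $\cE$, with bounded $c_k$. Then the $c_k$ extend holomorphically
to $\cD$, and the expansion holds locally uniformly on $\cD$.
\end{lemma}
\begin{proof}
Let $\cC$ be the closure of a connected neighborhood of $\cE$, and fix
$\cD'$, $\theta$ and an exponent $N\ge0$ for $\cD'$. Given $L$, choose numbers
$\alpha_0,\dots,\alpha_L$ such that $\sum_j\alpha_j2^{-jk}$ is $1$ for $k=0$
and $0$ for $1\le k\le L$. Then $h_r=\sum_j\alpha_jg_{2^{r+j}}$ equals
$c_0+O(2^{-rL})$ on $\cE$ and is $O(2^{rN})$ on $\cD'$. By Lemma \ref{l2c},
$h_{r+1}-h_r=O(2^{r(N-\theta L)})$ on $\cC$. For large $L$ the sequence $h_r$
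converges uniformly on $\cC$. As $\cC$ can be taken arbitrarily large, $c_0$
extends to $\cD$. Passing to $n(g_n-c_0)$, we extend all $c_k$ by induction.

The remainder $g_n-\sum_{k\le L}c_kn^{-k}$ is $O(n^{-L})$ on $\cE$ and
$O(n^N)$ on $\cD'$. Hence it is $O(n^{N-\theta L})$ on $\cC$, and $L$ is
arbitrary.
\end{proof}

From (\ref{Om}) we have
\begin{equation}\label{q}
\Omega(p+m)=\Omega(p)+\sum_\tau\nu_\tau m_\tau-q(m),
\end{equation}
where $q(m)$ is the sum of $m_\tau^2+m_\tau m_{\bar\tau}+m_{\bar\tau}^2$ over
the pairs and of $(3m_\pm^2\pm m_\pm)/2$ over the points $\pm1$ in $S$. Thus
$q(m)$ is a nonnegative integer, and $\Re\Omega(p+m)\to-\infty$ as
$m\to\infty$, locally uniformly in $p$.

\begin{theorem}[Main theorem]\label{tmain}
Let $\phi$ be of the form (\ref{phi}), where $b\in C^\infty(\T)$ has no zeros
and has winding number zero. There are holomorphic functions $E_0,E_1,\dots$
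on $\cD$ with the following properties.
\begin{itemize}
\item[(a)] For every compact set $\cC\subset\cD$, every $A>0$ and every
sufficiently large $L$, uniformly for $p\in\cC$,
\[
\frac{\det M_n(\phi)}{G[b]^n}=\sum_{m\in\cM,\ k\ge0,\ q(m)+k\le L}
E_k(p+m)\,\omega_m^n\,n^{\Omega(p+m)-k}+O(n^{-A}).
\]
\item[(b)] $E_0$ is given by (\ref{E0})--(\ref{Theta}). The function $C$ is
holomorphic wherever $\ga_1+\de_1$ and $\ga_2+\de_2$ are not negative
integers, and it satisfies (\ref{Ceq}) when these two numbers agree.
\item[(c)] If $\ga_\tau=0$ and $m_\tau<0$ for some $\tau$, then $E_k(p+m)=0$
for all $k$.
\end{itemize}
In particular, if $\Re\Omega(p+m)<\Re\Omega(p)$ for all $m\ne0$ not excluded
by (c), and if $E_0(p)\ne0$, then
$\det M_n(\phi)\sim G[b]^nn^{\Omega(p)}E_0(p)$.
\end{theorem}
\begin{proof}
We separate the terms of (\ref{loc}) with different $m$ by varying $b$. For
each $\tau\in S$ choose $\chi_\tau\in C^\infty$ with mean zero, equal to $1$
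near $\tau$ and to $0$ near the other points of $S$. The map
$\log b\mapsto w$ is a linear automorphism of the space of smooth functions
with mean zero. For $\vartheta\in[0,2\pi]^S$ let $b_\vartheta$ correspond to
$w+i\sum\vartheta_\tau\chi_\tau$. Let $\phi_\vartheta$ and $\wh E_\vartheta$
be formed with $b_\vartheta$. In (\ref{loc}) this change multiplies $z^m$ by
$e^{-im\cdot\vartheta}$ and leaves $c_{m,k}$ unchanged, by Theorem
\ref{tloc}(b). Put
\[
g_{m,n}(p)=\frac1{(2\pi)^{|S|}}\int e^{im\cdot\vartheta}\,
\frac{\det M_n(\phi_\vartheta)}{\wh E_\vartheta(p)\,n^{\Omega(p)}}\,d\vartheta .
\]
These functions are holomorphic on $\cD$, since $\wh E_\vartheta$ is entire
and has no zeros. By Theorem \ref{tloc},
\begin{equation}\label{gm}
g_{m,n}\sim z^m\sum_kc_{m,k}n^{-k}\qquad\mbox{uniformly on }\cE.
\end{equation}
By Theorem \ref{tbound}, Lemma \ref{lcont} applies to $g_{0,n}$. So the
functions $E_k=\wh E\,c_{0,k}$ extend holomorphically to $\cD$, and
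\begin{equation}\label{g0}
\wh E\,g_{0,n}\sim\sum_kE_kn^{-k}\qquad\mbox{locally uniformly on }\cD.
\end{equation}
Taking for $S$ a single pair shows that $C$ extends holomorphically. Theorem
\ref{tloc}(a), Section \ref{s5} and the identity theorem now give (b).

Replacing $p$ by $p+m$ divides $\det M_n(\phi_\vartheta)$ by $\omega_m^n$. By
(\ref{Ehat}), the quotient $\wh E_\vartheta(p+m)/\wh E_\vartheta(p)$ equals
$e^{-im\cdot\vartheta}\wh E(p+m)/\wh E(p)$. Therefore
\[
\wh E(p)\,n^{\Omega(p)}g_{m,n}(p)
=\omega_m^n\,n^{\Omega(p+m)}\,\wh E(p+m)\,g_{0,n}(p+m).
\]
For $p\in\cE$, expand the left side by (\ref{gm}) and the right side by
(\ref{g0}). In view of (\ref{q}), comparing the two power series in $1/n$
gives
\begin{equation}\label{match}
\wh E(p)\,e^{-\sum m_\tau w(\tau)}c_{m,k}(p)=E_{k-q(m)}(p+m),
\end{equation}
where $E_j=0$ for $j<0$. With Theorem \ref{tloc}(c) this proves (c) on
$\cE\cap\{\ga_\tau=0\}$. That is a set of uniqueness in the connected set
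$\cD\cap\{\ga_\tau=0\}$, so (c) holds in general.

Let $\varrho_{n,L}$ be the difference between $\det M_n(\phi)$ and the finite
sum in (a). It is holomorphic on $\cD$. Choose $\cD'$ and $\theta$ as in Lemma
\ref{l2c}. Choose $N$ so that, on $\cD'$, we have $\det M_n(\phi)=O(n^N)$ and
$\Re\Omega(p+m)\le N$ for all $m$. Neither $N$ nor $\theta$ depends on $L$.
Then $\varrho_{n,L}=O(n^N)$ on $\cD'$, and $\varrho_{n,L}=O(n^{N-L})$ on $\cE$
by (\ref{loc}) and (\ref{match}). Hence $\varrho_{n,L}=O(n^{N-\theta L})$ on
$\cC$, which proves (a).
\end{proof}

For small jumps the smoothness of $b$ can be lowered to that used in
\cite{BE1}. The result is the main theorem of that paper without its
restriction on the location of the jumps. This is the problem addressed by the
conjecture at the end of \cite{BE2}.

\begin{corollary}
Let $\phi(z)=b(z)\prod_{\tau\in S}t_{\bt_\tau}(z/\tau)$, where $b\in B^1_1$
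has no zeros and has winding number zero. Suppose that
$-\frac12<\Re\bt_+<\frac14$ and $-\frac14<\Re\bt_-<\frac12$, and that
$|\Re\bt_\tau|<\frac12$ and $|\Re(\bt_\tau+\bt_{\bar\tau})|<\frac12$ for
$\tau\ne\pm1$. Then $\det M_n(\phi)\sim G[b]^nn^\Omega E_0$, where
\[
\Omega=-\frac{3\bt_+^2+\bt_+}2-\frac{3\bt_-^2-\bt_-}2
-\sum_{\Im\tau>0}\big(\bt_\tau^2+\bt_\tau\bt_{\bar\tau}+\bt_{\bar\tau}^2\big)
\]
and $E_0\neq0$ is given by (\ref{E0}) with $\ga_\tau=-\de_\tau=\bt_\tau$. The
constant of a pair is
\[
C=2^{\bt_\tau\bt_{\bar\tau}}\,G(1+\bt_\tau)\,G(1+\bt_{\bar\tau})\,
G(1-\bt_\tau-\bt_{\bar\tau}).
\]
\end{corollary}
\begin{proof}
Up to a constant, $-2\Omega$ is the sum of $3(\bt_\pm\pm\frac16)^2$ and of
$\bt_\tau^2+\bt_{\bar\tau}^2+(\bt_\tau+\bt_{\bar\tau})^2$ over the pairs. Each
number being squared has real part in $(-\frac12,\frac12)$. So $m=0$ is the
only maximizer of $\Re\Omega(p+m)$, and Theorem \ref{tmain} settles the case
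$b=1$. Under our hypotheses, the localization theorem
\cite[Theorem 5.11]{BE1}, applied to $\phi$ and to $\phi/b$, gives
\[
\frac{\det M_n(\phi)}{\det M_n(b)\det M_n(\phi/b)}\to
\prod_\tau b_+(\tau)^{\bt_\tau}b_-(\tau)^{-\bt_\tau}b_+(\bar\tau)^{\bt_\tau}.
\]
It remains to use $\det M_n(b)\sim G[b]^nE[b]F[b]$.
\end{proof}

\section{Some examples}\label{s7}

Our first example shows that a point where $\phi$ is smooth can govern the
asymptotics. Let $\phi(z)=t_\bt(z/\tau)$ with $\tau\ne\pm1$ and $\bt\notin\Z$.
By Theorem \ref{tmain}(c), only the representations with jump parameters
$\bt-j$ at $\tau$ and $j\ge0$ at $\bar\tau$ contribute. They have
\[
\Omega=-\bt^2+j\bt-j^2,\qquad
C=2^{j(\bt-j)}G(1+\bt-j)G(1+j)G(1-\bt)\ne0.
\]
Thus $\det M_n(\phi)\sim E_0\,n^{-\bt^2}$, which was proved in \cite{BE1} for
$|\Re\bt|<1/2$, holds for all $\Re\bt<1$. It fails for $\Re\bt>1$. For
example, if $|\Re\bt-2j|<1$ with $j\ge1$, then the determinant is asymptotic
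to a nonzero multiple of $\tau^{-2jn}n^{-\bt^2+j\bt-j^2}$. The Toeplitz
determinant with the same symbol has the exponent $-\bt^2$ for all these
$\bt$.

Next we compare with two exact computations in \cite[Sect.~7]{BE1}. For
$t_\bt(z/i)\,t_\bt(-z/i)$ we have $\wh E=2^{3\bt^2}$, and (\ref{Ceq}) gives the
leading term
\[
n^{-3\bt^2}2^{4\bt^2}G(1+\bt)^2G(1-2\bt).
\]
For $t_{1/2}(z/i)\,t_{-1/2}(-z/i)$ two representations are equally strong, and
their leading terms add up to
\[
n^{-1/4}\,G(\tfrac12)G(\tfrac32)\Big(\frac{1+i}2+(-1)^n\frac{1-i}2\Big).
\]
Both expressions agree with the results found there.

Finally, the three other classical Toeplitz + Hankel determinants are special
cases of ours. The column operations in the proof of Proposition \ref{ppm}
show that
\begin{align*}
\det(\phi_{j-k}-\phi_{j+k+1})&=\det M_n\big(\phi(-z)\big),\\
\det(\phi_{j-k}-\phi_{j+k+2})&=\det M_n\big((1-1/z)\phi\big),\\
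\det(\phi_{j-k}+\phi_{j+k})&=2\det M_n\big((1+1/z)\iv\phi\big).
\end{align*}
The last line lowers $\de_-$ by one and may lead to the excluded value
$\ga_-+\de_-=-1$. However, $M_n(\phi)$ involves $\phi$ only through
$(1+1/z)\phi$, so it is holomorphic across that hyperplane. Theorem
\ref{tbound} extends there by the maximum principle, and the proof of Theorem
\ref{tmain} applies without change to the enlarged domain.

\end{document}
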